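# Fixed frequencies that sustain cluster synchronization in multilayer networks as the phase lag approaches π/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the multilayer Sakaguchi-Kuramoto model indicate that degree-correlated natural frequencies preserve cluster synchronization up to phase lags of about 1.29–1.45. We ask how large a range of lags a single, lag-independent set of frequencies can cover. We group the clusters into blocks, give each node its degree within its block as frequency, and separate the blocks by an offset $K$. For a broad class of networks we prove that cluster synchronization is then exponentially stable for all lags from $0$ to $\pi/2-O(K^{-1/2})$, at any fixed interlayer coupling. The class includes the eleven-node benchmark of the earlier study, and every network whose clusters arise from exchanges of two nodes or from symmetric hanging trees. The clusters need not be internally connected. On a single tree, the degrees alone cover all of $[0,\pi/2)$. The value $\pi/2$ cannot be improved for the class. Some structural condition is also necessary: there are $N$-node networks on which every choice of frequencies fails at a lag of order at most $1/N$.

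## I. INTRODUCTION

Neuronal populations, generators in a grid and chemical oscillators often synchronize in groups rather than all together. The groups reflect the symmetries of the underlying network, or more generally its equitable partitions [1–3]. The same holds when the network has several layers [4]. In such systems, delays and losses are commonly represented by the phase lag $\alpha$ of the Sakaguchi-Kuramoto (SK) model [5], and a large lag can destroy the groups [1].

Heterogeneous frequencies can counter this effect. Frequencies proportional to degree times $\sin\alpha$ produce perfect synchrony at a prescribed lag, in single layers [6] and in undirected and directed multiplex networks [7,8]. These designs require the lag to be known. Mondal *et al.* [9] kept the frequencies fixed and varied the lag instead. They found numerically that using the degrees in both layers (deg-deg) gives the widest stable range among the rules they tried. The critical lag was about $1.45$ on an eleven-node network and $1.29$–$1.43$ on four larger ones. They left the search for the best frequency rule open.

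The closest rigorous results concern special situations. Menara *et al.* [10] and Kato and Ishii [11] showed that large frequency differences stabilize internally connected clusters in the model without lag. For identical oscillators on the complete bipartite graph $K_{n,m}$ with $m<n$, Qin *et al.* [12] found that locked remote synchronization is lost at the lag $\arctan\sqrt{(n+m)/(n-m)}$. For a star with two leaves, detuning the hub removes such a threshold [13]. Locked states whose Jacobian has positive link weights are known to be stable [14,15], but their existence at large lags is a separate question.

In this paper, we construct fixed frequencies whose critical lag is arbitrarily close to $\pi/2$ on a large class of multilayer networks. Separating oscillators by detuning is the idea of Refs. [10,11,13]. The new step is to find subgraphs that the degree rule locks at *every* lag below $\pi/2$, and to cover the clusters with them. This reaches disconnected clusters, such as the leaves of stars and symmetric branches, which are common in empirical networks [16]. We also prove two limitations that apply to every frequency rule. All results are analytical.

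## II. CLUSTERS AND BLOCKS OF A MULTILAYER NETWORK

Consider a simple undirected network with $N$ nodes, $M$ connected layers and supra-adjacency matrix $A$. Its nodes are divided into clusters $\mathcal C_u$, each contained in one layer. We assume that the partition is equitable: every node of $\mathcal C_u$ has the same number $Q_{uv}$ of neighbors in $\mathcal C_v$. The orbits of any group of layer-preserving symmetries, as used in Ref. [9], have this property. A cluster with one node is *trivial*.

Let $\mathcal S\subset\mathbb R^N$ be the space of vectors that are constant on clusters, and let $\Pi$ be the projection that averages over each cluster. We use three further notions.

- A *block* is a union of clusters of one layer, regarded as an induced subgraph.
- A *twin cluster* is a nontrivial cluster whose nodes all have the same neighbors in their own layer. It has no internal links.
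- The *core* of a layer is what remains after repeatedly deleting nodes of intralayer degree at most one. If the layer is not a tree, each deleted node lies in a tree hanging from exactly one core node.

As an example, take the network of Fig. 1(b) of Ref. [9]. Layer 1 has the links $12,13,23,14,17,45,56,67,47$, and layer 2 has the links $12,13,14,23,34$. The interlayer links are $(1,3),(2,3),(3,1),(4,4),(7,2)$, with the node of layer 1 written first. The nontrivial clusters are the connected clusters $\{4,7\}$ and $\{5,6\}$ in layer 1, and the twin cluster $\{2,4\}$ in layer 2.

## III. MODEL DESCRIPTION

The phases obey

$$
\dot\theta_i=\omega_i+\sum_j A_{ij}\,\epsilon_{ij}\sin(\theta_j-\theta_i-\alpha_{ij}).\tag{1}
$$

A link inside layer $\sigma$ has strength $\epsilon^\sigma>0$ and lag $\alpha^\sigma$. A link between layers has strength $\epsilon^{\sigma\sigma'}$ and no lag. This is the model of Ref. [9]. The space $\mathcal S$ is invariant exactly when $\omega\in\mathcal S$, which we assume throughout.

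We call cluster synchronization *stable with rate* $\mu>0$ if there are a constant $C_0$ and an open set $U$ meeting $\mathcal S$ such that every solution starting in $U$ satisfies

$$
\|(I-\Pi)\theta(t)\|\le C_0e^{-\mu t}\|(I-\Pi)\theta(0)\|,\qquad t\ge0.\tag{2}
$$

The cluster order parameters then tend to one. Differentiating with respect to the initial condition shows that all transverse Lyapunov exponents (TLEs) of trajectories starting in $U\cap\mathcal S$ are at most $-\mu$.

When all layers have a common lag $\alpha$, the *critical lag* $\alpha_c(\omega)$ is the supremum of those $a\ge0$ for which stability holds at every $\alpha\in[0,a)$.

## IV. CLUSTER SYNCHRONIZATION UNDER BLOCK-DEGREE FREQUENCIES

Put $\delta=\pi/2-\alpha\in(0,\pi/2]$ and

$$
g(x)=1+\sin(x-\alpha)=1-\cos(x+\delta)=2\sin^2\frac{x+\delta}{2}.
$$

On an isolated graph with degrees $d_i$ and frequencies $\omega_i=\epsilon d_i$, Eq. (1) becomes

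$$
\dot\theta_i=\epsilon F_i(\theta),\qquad F_i(\theta)=\sum_{j\sim i}g(\theta_j-\theta_i).\tag{3}
$$

We call a connected graph *lockable* if there is an $\eta\in(0,1)$ with the following property. For every $\delta\in(0,\pi/2]$ there is a real vector $\theta^*$ such that

$$
F_i(\theta^*)\text{ is independent of }i,\qquad|\theta_i^*-\theta_j^*|\le(1-\eta)\delta\ \text{ on every link}.\tag{4}
$$

A single node is lockable.

Suppose the nodes are partitioned into blocks $B_1,B_2,\dots$, and let $d_i^B$ be the degree of node $i$ inside its block. The *block-degree frequencies* are

$$
\omega_i=\epsilon^\sigma d_i^{B}+Kb\qquad\text{for }i\in B_b,\ B_b\text{ in layer }\sigma.\tag{5}
$$

They do not involve the lags.

**Theorem 1.** *Suppose every block is lockable. There are constants $C,\gamma>0$, depending only on the network, the blocks and the coupling strengths, with the following property. If $0<\delta\le\pi/2$ and $K\ge C/\delta^2$, then the frequencies (5) make cluster synchronization stable with rate $\gamma\delta$ for all lags $\alpha^1,\dots,\alpha^M\in[0,\pi/2-\delta]$. In particular,*

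$$
\alpha_c\ge\frac\pi2-\sqrt{\frac CK}.
$$

*If the whole network is one block, no condition on $K$ is needed and stability holds on all of $[0,\pi/2)$.*

**Theorem 2.** *A partition into lockable blocks exists if every layer is either a tree, or another lockable graph, or a graph with a nonempty core such that*

*(H1) each cluster in the core is connected or is a twin cluster, and*

*(H2) trees hang only from core nodes that are trivial clusters.*

*In particular, such a partition exists for every multilayer network if its clusters are generated by symmetries that either exchange just two nodes or fix all core nodes.*

Neither theorem restricts the interlayer links beyond equitability. If every layer is lockable, the layers themselves can serve as blocks. Equation (5) is then the deg-deg rule, with intralayer degrees, plus a constant offset for each layer.

For the network of Sec. II, take as blocks the triangle $\{1,2,3\}$ and the four-cycle $\{4,5,6,7\}$ of layer 1, and the whole of layer 2. The first two are regular, and the third is the join of a link with two isolated nodes. All three are lockable by Lemma 1 below. At unit coupling, Eq. (5) gives

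$$
\omega^1=(2,2,2,2,2,2,2)+K(1,1,1,2,2,2,2),\qquad\omega^2=(3,2,3,2)+3K(1,1,1,1).
$$

For all large $K$ the critical lag of this network therefore exceeds the best value $1.45$ reported in Ref. [9], and it comes arbitrarily close to $\pi/2\approx1.571$ or lies above it. The adjacency matrices of the four larger networks are not listed in Ref. [9], and we make no claim about them.

### A. Role of degree heterogeneity

The function $g$ increases strictly on $[-\delta,\delta]$, from $g(-\delta)=0$ to $g(\delta)=2\cos^2\alpha$. This already singles out the degree among all frequency rules.

Suppose an isolated graph with frequencies $\omega$ has a locked state with link differences at most $\delta$. Then $\omega_i-\epsilon d_i+\epsilon F_i$ is independent of $i$, and $0\le F_i\le d_{\max}g(\delta)$. Hence

$$
\max_i(\omega_i-\epsilon d_i)-\min_i(\omega_i-\epsilon d_i)\le2\epsilon d_{\max}\cos^2\alpha.
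$$

If fixed frequencies admit such states at lags arbitrarily close to $\pi/2$, they must therefore equal $\epsilon d_i$ up to a common constant.

We now identify graphs on which the degree rule succeeds. For a connected graph with Laplacian $L$, pseudoinverse $L^+$ and degree vector $d$, set

$$
a=\max_{i\sim j}|(e_i-e_j)^TL^+d|,\qquad\kappa=\max_{i\sim j}\|L^+(e_i-e_j)\|_1,
$$

where $e_i$ are the coordinate vectors. A *join* of graphs is their disjoint union together with all links between different parts.

**Lemma 1.** *The following connected graphs on $n\ge2$ nodes are lockable:*

*(a) trees, with $\eta=1/n$;*

*(b) joins of two or more regular graphs, which may themselves be disconnected, with $\eta=1/n$;*

*(c) graphs with $a\le1/2$ and $a\kappa d_{\max}\le1$, with $\eta=1-2/\pi$.*

Family (b) contains all complete multipartite graphs. Family (c) contains all connected regular graphs, for which $a=0$.

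*Proof.* We need two facts about $g$. For $|x|\le\delta$,

$$
g(x)+g(-x)=2-2\cos\delta\cos x\le g(\delta),\tag{6}
$$

$$
g(x)\le(1-1/n)\,g(\delta)\ \Longrightarrow\ x\le(1-1/n)\,\delta.\tag{7}
$$

To see (7), put $t=(x+\delta)/(2\delta)\in[0,1]$. Concavity gives $\sin t\delta\ge t\sin\delta$. The hypothesis then implies $t^2\le1-1/n$, so $t\le1-1/(2n)$.

For (a) and (b) we use the standard variational-inequality form of Brouwer's theorem [17]. On a connected graph, let $\mathcal P$ be the compact polytope defined by $\sum_i\theta_i=0$ and $|\theta_i-\theta_j|\le\delta$ on links. For continuous $F$, the map that sends $\theta$ to the point of $\mathcal P$ nearest to $\theta+F(\theta)$ has a fixed point. At this point $F$ lies in the normal cone of $\mathcal P$, so

$$
F_i=c+\sum_{j\sim i}(\lambda_{ij}-\lambda_{ji}),\qquad\lambda_{ij}\ge0,\qquad\lambda_{ij}>0\Rightarrow\theta_i-\theta_j=\delta.\tag{8}
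$$

(a) Sum (8) over the nodes. Since a tree has $n-1$ links, (6) gives

$$
nc=\sum_iF_i\le(n-1)g(\delta).
$$

Suppose some $\lambda_{ij}>0$, and choose such a pair with $\theta_j$ smallest. Then $\lambda_{jl}=0$ for all $l$, so $F_j<c<g(\delta)$. But $F_j$ is a sum of nonnegative terms, one of which is $g(\delta)$. This is a contradiction.

Hence $F_i=c$ for all $i$. Each term of $F_i$ is at most $c\le(1-1/n)g(\delta)$. Applying (7) to both orientations of each link gives (4).

(b) Let part $u$ be $k_u$-regular on $n_u$ nodes, so that $k_u\le n_u-1$. Give all its nodes the phase $\psi_u$. Their common rate is

$$
F_u=k_ug(0)+\sum_{w\ne u}n_wg(\psi_w-\psi_u).
$$

Apply (8) on the complete graph whose vertices are the parts. Let $u\neq v$ be parts of largest and smallest phase, and put $D=\psi_u-\psi_v\in[0,\delta]$. Every other part contributes at least as much to $F_v$ as to $F_u$, and $g(0)\le g(D)$. Therefore

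$$
F_v-F_u\ge n_ug(D)-k_ug(0)-n_vg(-D)\ge g(D)-n_vg(-D).\tag{9}
$$

If some $\lambda_{uv}>0$, then $u$ and $v$ are such an extreme pair with $D=\delta$, and (8) gives $F_u>c>F_v$. This contradicts (9), since $g(-\delta)=0$.

Thus all rates are equal. By (9) and (6),

$$
g(D)\le(n-1)g(-D)\le(n-1)\,[g(\delta)-g(D)].
$$

So $g(D)\le(1-1/n)g(\delta)$, and (7) gives (4).

(c) Put $\tau=\tan(\delta/2)$, so that $\tau\le2\delta/\pi\le1$. Then

$$
\frac{g(x)}{\sin\delta}=\tau+x+e(x),\qquad e(x)=(1-\cos x)\cot\delta+\sin x-x.
$$

Hence $F/\sin\delta=\tau d-L\theta+E(\theta)$, where $E_i=\sum_{j\sim i}e(\theta_j-\theta_i)$. For $|x|\le2a\tau\le\tau$, the identity $\tau\cot\delta=(1-\tau^2)/2$ gives

$$
|e(x)|\le x^2\Big(\frac{\cot\delta}2+\frac{|x|}6\Big)\le4a^2\tau\Big(\frac{1-\tau^2}4+\frac{\tau^2}6\Big)\le a^2\tau.
$$

Consider the zero-sum vectors with link differences at most $2a\tau$. The map $\theta\mapsto L^+(\tau d+E(\theta))$ sends this compact convex set into itself, because $a\tau+\kappa d_{\max}a^2\tau\le2a\tau$. At a fixed point $F$ is constant, and the link differences are at most $2\delta/\pi$. ∎

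**Lemma 2.** *A vector satisfying (4) is constant on the cells of every equitable partition of the graph.*

*Proof.* Let $c$ be the common value of $F_i$. Let $M_u$ and $m_u$ be the largest and smallest phases in cell $u$. If cells $u$ and $v$ are linked, every node of either has a neighbor in the other. Hence $|M_u-M_v|<\delta$ and $|m_u-m_v|<\delta$, and all arguments of $g$ below lie in its interval of monotonicity.

Choose $u$ with the largest spread $M_u-m_u$, so that $M_v-M_u\le m_v-m_u$ for all $v$. Evaluating $F$ at a highest and a lowest node of $u$ gives

$$
c\le\sum_vQ_{uv}\,g(M_v-M_u)\le\sum_vQ_{uv}\,g(m_v-m_u)\le c.
$$

Equality holds throughout. Since $g$ is strictly increasing, every neighbor of a highest node of $u$ is again a highest node of a cell of largest spread. By connectivity, every node is highest in its cell. ∎

### B. Construction of the blocks

*Proof of Theorem 2.* A lockable layer is taken as one block, and Lemma 1(a) covers trees. Consider then a layer satisfying (H1) and (H2). All adjacencies below refer to this layer.

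By equitability, each round of deletions in the definition of the core removes a union of clusters. So the core is a union of clusters. The neighbors of a union of clusters also form a union of clusters. Starting from a trivial core cluster $\{r\}$ and repeatedly adding neighbors outside the core, we see that $r$ with its hanging trees is a union of clusters.

If a twin cluster is linked to another cluster, all links between the two are present. Indeed, one node of the other cluster is adjacent to all the twins, and by equitability so is every node of that cluster. By (H2), all neighbors of a twin cluster of the core lie in the core.

We now adapt the classical argument for partitioning a graph into induced stars and triangles [18]. Form the graph whose vertices are the twin clusters of the core, two being adjacent when they are linked, and take a maximum matching. The unmatched twin clusters are pairwise unlinked. The layer is connected, so we can assign each of them to a neighboring cluster. That neighbor is either connected or a matched twin cluster. Three kinds of blocks result.

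1. A trivial core cluster, with its hanging trees and the twin clusters assigned to it. This block is a tree.

2. A nontrivial connected core cluster, with the twin clusters assigned to it. This block is a connected regular graph, or the join of one with a graph without links.

3. A matched pair $\mathcal C,\mathcal C'$, with the twin clusters assigned to either member. Two different unmatched clusters cannot be linked to $\mathcal C$ and $\mathcal C'$ respectively, since the matching could then be enlarged. So either one member of the pair is linked to none of the assigned clusters, or there is exactly one assigned cluster and it is linked to both. The block is complete bipartite in the first case and complete tripartite in the second.

These blocks partition the layer, and they are lockable by Lemma 1.

It remains to prove the last assertion. Symmetries preserve the core. A nontrivial core cluster is therefore generated by exchanges of two nodes, and any two of its nodes can be exchanged. Such a cluster is complete or has no internal links, and every other node is adjacent to all of it or to none of it. This gives (H1). A node adjacent to all of it has at least two neighbors in the core, so it belongs to the core. This gives (H2). ∎

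### C. Stability analysis of the cluster-synchronized state

*Proof of Theorem 1.* All constants below are independent of $K$, $\delta$ and the lags.

**Removing the links between blocks.** Put $\beta_i=b$ for $i\in B_b$, and write Eq. (1) as

$$
\dot\theta=K\beta+f(\theta)+h(\theta).
$$

Here $f$ is the field (3) on each block, and $h$ contains all links between different blocks. Define

$$
W_i(\theta)=-\sum_{j:\,\beta_j\ne\beta_i}A_{ij}\epsilon_{ij}\frac{\cos(\theta_j-\theta_i-\alpha_{ij})}{\beta_j-\beta_i},\qquad\vartheta=T(\theta)=\theta-\frac{W(\theta)}K.
$$

Then $DW(\theta)\beta=h(\theta)$. The maps $f,h,W$ and their first two derivatives are uniformly bounded, and by equitability each of the three maps sends $\mathcal S$ into $\mathcal S$.

For large $K$, the map $W/K$ has Lipschitz constant at most $1/2$. Then $T$ is a diffeomorphism of $\mathbb R^N$ with $T(\mathcal S)=\mathcal S$, and it changes distances to $\mathcal S$ by at most a factor of two. In the new variables,

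$$
\dot\vartheta=K\beta+f(\vartheta)+r(\vartheta),\qquad r(\vartheta)=f(\theta)-f(\vartheta)-\frac1KDW(\theta)\,[f(\theta)+h(\theta)].\tag{10}
$$

The remainder satisfies $r(\mathcal S)\subset\mathcal S$. Both its supremum and its Lipschitz constant are $O(1/K)$.

**Contraction inside the blocks.** Write $\delta^\sigma=\pi/2-\alpha^\sigma\ge\delta$, and take the smallest $\eta$ over the blocks. Assemble the states (4) of the blocks into one vector $\theta^*$. The clusters form an equitable partition of each block, so $\theta^*\in\mathcal S$ by Lemma 2.

Let $\mathcal B\subset\mathcal S$ be the space of vectors that are constant on blocks. Then $f(\theta^*)\in\mathcal B$, and $f$ is unchanged when a vector of $\mathcal B$ is added to its argument.

The Jacobian $J=Df(\theta^*)$ is block diagonal with zero row sums. On a link inside a block of layer $\sigma$, (4) gives

$$
\frac{2\eta}\pi\epsilon^\sigma\delta^\sigma\le J_{ij}=\epsilon^\sigma\sin(\delta^\sigma+\theta_j^*-\theta_i^*)\le2\epsilon^\sigma\delta^\sigma.\tag{11}
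$$

By the Perron-Frobenius theorem, each block has a positive left null vector, unique up to scale. Normalize its largest entry to one, and assemble these vectors into $p$. Both $J$ and $J^T$ preserve $\mathcal S$, so they commute with $\Pi$. Uniqueness then gives $\Pi p=p$.

For neighbors $i,j$ in a block, $p^TJ=0$ implies $p_jJ_{ji}\le p_i\sum_{l\ne i}J_{il}$. With (11), this gives $p_j\le(\pi N/\eta)p_i$. Hence $(\eta/\pi N)^N\le p_i\le1$ for all $i$.

From now on we use the inner product $\langle x,y\rangle=\sum_ip_ix_iy_i$. Its norm is uniformly equivalent to the Euclidean norm, and $\Pi$ is an orthogonal projection for it. For $z\perp\mathcal B$,

$$
\langle z,Jz\rangle=-\frac12\sum_{i\ne j}p_iJ_{ij}(z_i-z_j)^2\le-4\gamma\delta\|z\|^2\tag{12}
$$

with a constant $\gamma>0$. The equality uses $J\mathbf 1=0$ and $p^TJ=0$. The inequality uses (11), the bounds on $p$, and the positive algebraic connectivity of each block with at least two nodes.

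Fix $C_1,C_2>0$ such that $C_1/K$ bounds the supremum and Lipschitz constant of $r$ in this norm, and such that $\|Df(\theta^*+y)-J\|\le C_2\|y\|$ for all $y$.

**A trapping region.** Let $z$ be the component of $\vartheta-\theta^*$ orthogonal to $\mathcal B$. Then $f(\vartheta)=f(\theta^*+z)$, and (10) and (12) give

$$
\frac12\frac d{dt}\|z\|^2\le-4\gamma\delta\|z\|^2+C_2\|z\|^3+\frac{C_1}K\|z\|.
$$

Put $\rho=\gamma\delta/C_2$. If $K\ge C_1C_2/(\gamma\delta)^2$, the right side is negative at $\|z\|=\rho$. So the open set $\{\|z\|<\rho\}$ is forward invariant.

**Transverse decay.** Let $x=(I-\Pi)\vartheta=(I-\Pi)z$. The vectors $\beta$, $f(\Pi\vartheta)=f(\theta^*+\Pi z)$ and $r(\Pi\vartheta)$ lie in $\mathcal S$, so they are orthogonal to $x$. Therefore

$$
\frac12\frac d{dt}\|x\|^2=\big\langle x,\ f(\theta^*+z)-f(\theta^*+\Pi z)+r(\vartheta)-r(\Pi\vartheta)\big\rangle.
$$

In the trapping region, the segment from $\Pi z$ to $z$ lies in the ball of radius $\rho$. Also $x\perp\mathcal B$, so (12) applies and

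$$
\frac12\frac d{dt}\|x\|^2\le\Big(-4\gamma\delta+C_2\rho+\frac{C_1}K\Big)\|x\|^2\le-2\gamma\delta\|x\|^2
$$

whenever $C_1/K\le\gamma\delta$.

Since $\delta\le\pi/2$, every condition imposed on $K$ follows from $K\ge C/\delta^2$ with $C$ large enough. This proves (2) on $U=T^{-1}\{\|z\|<\rho\}$, which contains the point $T^{-1}(\theta^*)\in\mathcal S$. If there is only one block, then $h=W=r=0$ and $K$ plays no role. ∎

### D. Limits on every frequency rule

We first show that $\pi/2$ cannot be replaced by a larger value in Theorem 1.

**Proposition 3.** *At $\alpha=\pi/2$, no frequencies make cluster synchronization stable in either of the following cases:*

*(a) a single layer with at least one nontrivial cluster;*

*(b) two copies of a connected regular graph with at least two nodes, joined node to node, with $\epsilon^1=\epsilon^2=\epsilon$ and the two layers as clusters.*

*Proof.* (a) The divergence of (1) is $-2\epsilon\cos\alpha\sum_{\text{links}}\cos(\theta_i-\theta_j)$. It vanishes at $\alpha=\pi/2$, so the flow preserves volume on the torus and almost every point is recurrent. A recurrent point that converges to the closed cluster subtorus must lie in it. That subtorus has measure zero, so it cannot attract an open set.

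(b) Let $\xi$ be a Laplacian eigenvector of the graph with eigenvalue $\lambda>0$. The transverse perturbations $(x_1\xi,x_2\xi)$ form an invariant space of the variational equation. The interlayer terms cancel in the sum, leaving

$$
\frac d{dt}(x_1+x_2)=-\epsilon\lambda\cos\alpha\,(x_1+x_2).
$$

This quantity does not decay at $\alpha=\pi/2$. ∎

Thus $\sup_\omega\alpha_c(\omega)=\pi/2$ exactly for every single-layer network covered by Theorem 2 that has a nontrivial cluster, and for the two-layer networks in (b).

Next we show that neither (H1) nor (H2) can simply be dropped. Join the complete graph on $n$ nodes, by a perfect matching, to a disconnected $k$-regular graph $H$ on $n$ nodes. Regard the result as one layer with $\epsilon=1$, with the complete graph and $H$ as its two clusters. For $k=0$ only (H2) fails, and for $k=1$ only (H1) fails.

**Theorem 4.** *Let $m=n-1-k\ge8$. For any cluster frequencies $\omega_1,\omega_2$, every cluster-synchronized trajectory has a positive TLE at $\alpha=0$, or every such trajectory has a positive TLE at $\alpha=\arcsin(4/m)$. Hence $\alpha_c(\omega)\le\arcsin(4/m)$ for all $\omega$.*

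*Proof.* Let $\phi$ be the phase of the complete graph minus the phase of $H$. Then

$$
\dot\phi=v:=\Omega-2\cos\alpha\sin\phi,\qquad\Omega=\omega_1-\omega_2-m\sin\alpha.
$$

Choose a nonzero vector $\xi$ with zero sum that is constant on the components of $H$. With $\Gamma=n\cos\alpha$, the transverse perturbations $(x_1\xi,x_2\xi)$ obey

$$
\dot x_1=-\Gamma x_1+\cos(\phi+\alpha)(x_2-x_1),\qquad\dot x_2=\cos(\phi-\alpha)(x_1-x_2).
$$

Suppose $|\Omega|>2\cos\alpha$. Then $v$ is periodic, nonconstant and never zero, and $\dot v/v=-2\cos\alpha\cos\phi$. The variables

$$
X=e^{\Gamma t/2}\,\frac{x_1-x_2}{|v|},\qquad Y=-\frac\Gamma2e^{\Gamma t/2}(x_1+x_2)
$$

satisfy

$$
\dot X=\frac Y{|v|},\qquad\dot Y=|v|\,q\,X,\qquad q=\frac{\Gamma^2}4(1-\chi\sin\phi),\qquad\chi=\frac{4\tan\alpha}n.
$$

If $\chi<1$, the monodromy matrix of this system has positive entries. Its Perron eigenvector gives a positive solution with periodic ratio $w=Y/X$. Let $\Lambda$ be the corresponding TLE, and let an overbar denote the time average over one period. Averaging the growth rates of $X$ and $Y$ gives

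$$
\Lambda+\frac\Gamma2=\frac12\,\overline{\Big(\frac w{|v|}+\frac{|v|q}w\Big)}\ \ge\ \overline{\sqrt q}.\tag{13}
$$

Equality requires $w\equiv|v|\sqrt q$. In that case $\dot w=|v|q-w^2/|v|=0$, so $|v|\sqrt q$ is constant.

*Case $|\omega_1-\omega_2|>2$.* Take $\alpha=0$. Then $q=\Gamma^2/4$ is constant and $v$ is not. The inequality in (13) is strict, so $\Lambda>0$.

*Case $|\omega_1-\omega_2|\le2$.* Take $\sin\alpha=4/m\le1/2$. Then $-6\le\Omega\le-2<-2\cos\alpha$. Since $n\ge9$,

$$
\chi\le\frac4{9\sqrt3}<\frac{\sqrt3}6\le\frac{2\cos\alpha}{|\Omega|}.
$$

The average of $\dot\phi\sin\phi$ vanishes, which gives $\Omega\,\overline{\sin\phi}=2\cos\alpha\,\overline{\sin^2\phi}$. We insert the bound $\sqrt{1+s}\ge1+s/2-s^2/2$, valid for $s\ge-1$, into (13) and obtain

$$
\Lambda\ge\sin\alpha\ \overline{\sin^2\phi}\,\Big(\frac{2\cos\alpha}{|\Omega|}-\chi\Big)>0.\qquad∎
$$

These networks also show that the ranking of rules observed in Ref. [9] is not universal. The degree frequencies have $\omega_1-\omega_2=m>2$, so they are unstable already at zero lag. Identical frequencies are stable there, since the Jacobian of the in-phase state is minus the graph Laplacian.

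## V. CONCLUSIONS

We have given an explicit frequency rule that needs no knowledge of the phase lag and keeps cluster synchronization exponentially stable from zero lag to within $O(K^{-1/2})$ of $\pi/2$. It applies whenever the clusters can be grouped into lockable blocks, which include trees, joins of regular graphs and nearly regular graphs. On the eleven-node network of Ref. [9], it replaces the numerical critical lag $1.45$ by a proved bound that tends to $\pi/2$. The mechanism is that degree frequencies turn each link into a nonnegative contribution to a node's speed, so that mismatch and coupling capacity shrink together as the lag grows. Proposition 3 and Theorem 4 show that the endpoint cannot be raised for the class and that no frequency rule works on all networks.

The stability proved here is local. Different blocks rotate at different rates, and the constant $C$ has not been optimized. It remains open to characterize exactly the networks on which fixed frequencies can approach $\pi/2$, and to decide when lag-free interlayer links allow a particular multilayer network to pass that value.
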